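\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\BM}{\overline{\mathrm{H}}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\bmult}{\overline{\mathrm{mult}}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\card}{\mathrm{card}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}
\title[Optimal bounds on ranks and multiplicities]{Specht modules in the cohomology of symmetric semi-algebraic sets: optimal bounds on ranks and multiplicities}
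\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider closed semi-algebraic sets defined by polynomials of degree at most $d$ that are symmetric in $k$ blocks of $m$ variables. Basu and Riener showed that the Specht modules in their cohomology have rank at most $(4d)^m$ and multiplicity $k^{O((4d)^{2m})}$. We determine exactly which Specht modules occur, and the exact order of growth in $k$ of the largest multiplicity. Both are expressed through the numbers of critical points of even and odd index of real polynomials of degree $d$ in $m$ variables. For $m=1$ the largest rank is $\lfloor d/2\rfloor$ and the largest multiplicity has order $k^{\lfloor (d-2)^2/4\rfloor}$. In general the optimal rank and exponent are asymptotic to $(d-1)^m/2$ and $(d-1)^{2m}/4$. We give closed formulas for them when $m\le2$, $d\le3$, or $md$ is odd.
\end{abstract}

\maketitle
\tableofcontents

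\section{Introduction}

Let the symmetric group $\Sy_k$ permute the factors of $(\R^m)^k$. In characteristic $0$, the cohomology of an invariant semi-algebraic set is a direct sum of Specht modules. We ask which summands can occur, and how often, when the set is defined by symmetric polynomials of degree at most $d$.

\subsection{History and motivation}
The Betti numbers of such a set can be exponential in $k$ even for fixed $m$ and $d$. Basu and Riener \cite{BR-imrn} discovered that this growth comes only from the dimensions of the Specht modules: polynomially many of them occur, each with polynomially bounded multiplicity. They deduced lower bounds on the degrees needed to define symmetric sets, and later used restrictions of this kind in algorithms \cite{BR-focm}. Our aim is to find the optimal form of their theorem.

\subsection{Summary of the main contributions}
\begin{enumerate}[1.]
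\item For all $m$, $d\ge2$ and $k$ we characterize the Specht modules that occur (Theorems \ref{thm:upper} and \ref{thm:lower}).
\item For each Specht module we determine its largest multiplicity, up to a constant factor if $m=1$ and up to a factor $O(k)$ in general.
\item For the maximum over all Specht modules we close this gap (Theorem \ref{thm:order}). The optimal rank and exponent are evaluated in Theorem \ref{thm:values}.
\item For $m=1$ we confine each Specht module to $O(d^2)$ consecutive cohomological degrees. We also find the optimal exponent for zero sets of non-negative polynomials (Theorem \ref{thm:one}).
\end{enumerate}

\subsection{Basic notation and definitions}
We fix $m\ge1$, $d\ge2$, and a coefficient field $\F$ of characteristic $0$. Unless stated otherwise, implied constants depend only on $m$ and $d$.

\begin{notation}[Sets and multiplicities]
Points of $(\R^m)^k$ are written $\x=(x_1,\dots,x_k)$, and \emph{symmetric} means $\Sy_k$-invariant. Given a finite set $\cP$ of polynomials, a \emph{$\cP$-closed set} is a finite union of finite intersections of sets $\{P\ge0\}$ and $\{P\le0\}$ with $P\in\cP$. For $s\geq 1$, let $\mathcal{S}(k,s)$ be the class of $\cP$-closed subsets of $(\R^m)^k$, where $\cP$ ranges over the sets of at most $s$ symmetric polynomials of degree at most $d$.

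For a partition $\lambda\vdash k$, we write $\Sp^\lambda$ for the Specht module, $\tilde\lambda$ for the transpose, and $\rank(\lambda)=\max\{i\mid\lambda_i\ge i\}$. The multiplicities of $\Sp^\lambda$ in $\HH^i(S,\F)$ and $\HH^*(S,\F)$ are $\mult_{i,\lambda}(S)$ and $\mult_\lambda(S)$.
\end{notation}

\begin{notation}[Numerical constants]
Put $N=\binom{m+d}{d}-1$, $\Delta=(d-1)^m$, and
\[
\Pi=\card\{\alpha\in\{0,\dots,d-2\}^m\mid 2|\alpha|=m(d-2)\},\qquad
\kappa(a,b)=\binom a2+\binom b2 .
\]
Note that $\Pi\le\Delta/(d-1)$, and that $\Pi=0$ if $md$ is odd.
\end{notation}

\begin{definition}[Hook tableaux \cite{BeRe}]
Call the letters $1,\dots,a$ \emph{even} and the letters $a+1,\dots,a+b$ \emph{odd}. An \emph{$(a,b)$-tableau} is a filling of a Young diagram by these letters, weakly increasing along rows and columns, with no even letter repeated in a column and no odd letter repeated in a row. Let $h_\lambda(a,b)$ be the number of these tableaux of shape $\lambda$. Let $K_{\lambda,w}$ count those of content $w$, that is, those in which each letter $p$ occurs $w_p$ times.
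\end{definition}

\begin{definition}[Generic polynomials and their types]
A polynomial $g\in\R[X_1,\dots,X_m]$ of degree $d$ is \emph{generic} if its leading form $g_d$ has no non-zero complex critical point and all complex critical points of $g$ are non-degenerate. There are then $\Delta$ of them. The \emph{type} of $g$ is $(a,b)$, where $a$ and $b$ count its real critical points of even and of odd index. Let $\cT(m,d)$ be the finite set of types, ordered componentwise. Taking maxima over $(a,b)\in\cT(m,d)$, we put
\[
h_{m,d}(\lambda)=\max h_\lambda(a,b),\quad r(m,d)=\max\max(a,b),\quad e(m,d)=\max\kappa(a,b).
\]
\end{definition}

\subsection{Basic example}
\begin{example}
The Chebyshev polynomial $T_6$ has three minima of value $-1$ and two maxima of value $1$, so its type is $(3,2)$. Let $F=\sum_jT_6(X_j)$ on $\R^k$. The zero set of the non-negative polynomial $F+k$ consists of $3^k$ points, and its largest multiplicity has order $k^3$. Higher level sets of $F$ also involve the maxima of $T_6$, and they reach multiplicities of order $k^{\kappa(3,2)}=k^4$ (see \S\ref{subsec:lower}). Our upper bounds show that a fixed number of symmetric sextics never produces a rank above $3$ or growth faster than $k^4$.
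\end{example}

\subsection{Prior work}
For one symmetric group, the result that we improve reads as follows.

\begin{theorem}[Basu and Riener \cite{BR-imrn}]\label{thm:BR}
Let $V\subset(\R^m)^k$ be the zero set of a non-negative symmetric polynomial of degree at most $d$. If $\mult_\lambda(V)>0$, then
\[
\rank(\lambda)\le(2d)^m,\qquad \mult_\lambda(V)\le k^{O((2d)^{2m})}(O(d))^{m(2d)^m},
\]
with absolute implied constants. For sets in $\mathcal S(k,s)$, the rank is at most $(4d)^m$ and the exponent of $k$ is $O((4d)^{2m})$.
\end{theorem}

There are two later refinements, both for $m=1$. The trivial module has multiplicity at most $d^{O(d)}s^dk^{\lfloor d/2\rfloor-1}$ \cite{BR-selecta}. Moreover, $\mult_{i,\lambda}(S)=0$ unless $\tilde\lambda_1-2d+2\le i\le k-\lambda_1+d$ \cite{BR-focm}. We know of no earlier sharp bounds for general partitions.

These papers use equivariant Morse theory in $(\R^m)^k$ or the geometry of Vandermonde varieties. We instead reduce the problem to sums $f(x_1)+\dots+f(x_k)$. The reduction is an elementary case of Fourier--Sato inversion \cite[\S3.7]{KS}, and is close to Agrachev's treatment of quadratic inequalities \cite{Ag}. We also use Barannikov's normal form \cite{Ba}, the interleaving argument of persistent homology, and the signature method of Petrovski\u{\i}, Ole\u{\i}nik, Arnold and Khovanski\u{\i} (see \cite{Kh}). In a related spirit, Sawin \cite{Sa} bounds isotypic parts of \'etale cohomology using characteristic cycles on symmetric powers of a curve.

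Section \ref{sec:results} contains the statements, \S\ref{sec:prelim} the tools, \S\ref{sec:proofs} the proofs, and \S\ref{sec:end} the questions that remain.

\section{Main Results}\label{sec:results}

\subsection{Upper bounds}
\begin{theorem}\label{thm:upper}
For all $S\in\mathcal S(k,s)$ and $\lambda\vdash k$,
\[
\mult_\lambda(S)\le C\,s^N\,h_{m,d}(\lambda),
\]
where $C$ depends only on $m$ and $d$. In particular, $\mult_\lambda(S)>0$ implies that
\[
\rank(\lambda)\le r(m,d),\qquad \mult_\lambda(S)=O(s^Nk^{e(m,d)}).
\]
More generally, let $S\subset\prod_{i=1}^\ell(\R^{m_i})^{k_i}$ be $\cP$-closed, where $\cP$ consists of $s$ polynomials invariant under $\prod_i\Sy_{k_i}$ and of degree at most $d$ on each $(\R^{m_i})^{k_i}$. Then the multiplicity of $\boxtimes_i\Sp^{\lambda^{(i)}}$ in $\HH^*(S,\F)$ is at most $C\prod_is^{N_i}h_{m_i,d}(\lambda^{(i)})$. Here $N_i=\binom{m_i+d}{d}-1$, and $C$ depends only on $m_1,\dots,m_\ell$ and $d$.
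\end{theorem}

\subsection{Optimality}
\begin{theorem}\label{thm:lower}
There is $c=c(m,d)>0$ with the following property. For every $\lambda\vdash k$ there are $g$ of degree $d$ and $\tau\in\R$ such that $V=\{\x\mid\sum_jg(x_j)=\tau\}$ satisfies
\[
\mult_\lambda(V)\ge c\,h_{m,d}(\lambda)/k .
\]
If $m=1$, the division by $k$ can be omitted.

Consequently, $\Sp^\lambda$ occurs in the cohomology of some $S\in\mathcal S(k,s)$ if and only if $\lambda_{a+1}\le b$ for some $(a,b)\in\cT(m,d)$. The rank $r(m,d)$ is attained whenever $k\ge r(m,d)^2$.
\end{theorem}

The next theorem evaluates $r$ and $e$. Its ingredients are classical.

\begin{theorem}\label{thm:values}
We have
\[
\Big\lceil\frac\Delta2\Big\rceil\le r(m,d)\le\frac{\Delta+\Pi}2,\qquad
\Big\lfloor\frac{(\Delta-1)^2}4\Big\rfloor\le e(m,d)\le\frac{(\Delta-1)^2+\Pi^2-1}4 .
\]
Both upper bounds are equalities if $m\le2$, if $d\le3$, or if $md$ is odd. The maximal elements of $\cT(2,d)$ are the pairs $\big(\binom{d-1}2+j,\binom d2-j\big)$ with $0\le j\le d/2$.
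\end{theorem}

For $d\ge3$, the bound $\Pi\le\Delta/(d-1)$ and the central limit theorem give $\Pi/\Delta\to0$ as $m+d\to\infty$. Hence $r(m,d)\sim\Delta/2$ and $e(m,d)\sim\Delta^2/4$.

Theorems \ref{thm:upper} and \ref{thm:lower} leave a factor $k$ undecided. For the largest multiplicity, it is usually the lower bound that is correct.

\begin{theorem}\label{thm:order}
Fix $s\ge1$ and let $e=e(m,d)$. As $k\to\infty$,
\[
\max_{S\in\mathcal S(k,s),\ \lambda\vdash k}\mult_\lambda(S)=
\begin{cases}
\Theta(k^{e})&\text{if $m=1$, or $d=2$, or $(m,d)=(2,3)$,}\\
\Theta(k^{e-1})&\text{otherwise,}
\end{cases}
\]
with constants depending on $m$, $d$ and $s$.
\end{theorem}

For example, if $m=2$ and $d\ge4$, the optimal rank is $\binom d2$ and the optimal exponent is $d(d-1)^2(d-2)/4-1$.

\subsection{Blocks of size one}
\begin{theorem}\label{thm:one}
Let $m=1$, $\nu=\lfloor d/2\rfloor$ and $\nu'=\lfloor(d-1)/2\rfloor$, and fix $s\geq 1$.
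\begin{enumerate}[1.]
\item The largest value of $\mult_\lambda$ on $\mathcal S(k,s)$ lies between two positive constant multiples of $h_\lambda(\nu,\nu')+h_\lambda(\nu',\nu)$, the constants depending only on $d$ and $s$. The optimal rank is $\lfloor d/2\rfloor$ and the optimal exponent is $\lfloor(d-2)^2/4\rfloor$.
\item If $S\in\mathcal S(k,s)$ and $\mult_{i,\lambda}(S)>0$, then
\[
\sum_{j>\nu}\lambda_j-d\ \le\ i\ \le\ k-\sum_{j>\nu}\tilde\lambda_j+d .
\]
This interval has length at most $\nu^2+2d$.
\item For zero sets of non-negative symmetric polynomials of degree at most $d$, the optimal rank is $\nu$ and the largest multiplicity is $\Theta(k^{\binom\nu2})$.
\end{enumerate}
\end{theorem}

For $\lambda=(k)$, Part 1 recovers the exponent $\lfloor d/2\rfloor-1$ of \cite{BR-selecta}.

\begin{remark}
Theorem \ref{thm:upper} applies to complex affine varieties after replacing $m$ by $2m$. For varieties in $\mathbb C^k$ it lowers the rank bound $(4d)^2$ of \cite{BR-imrn} to $\binom d2$. We do not claim optimality in that case.
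\end{remark}

\section{Preliminaries}\label{sec:prelim}

\subsection{Triviality and Borel--Moore homology}
We use Hardt's theorem \cite[Theorem 9.3.2]{BCR} in the following form. Given a continuous semi-algebraic map $Y\to\R^n$ and finitely many semi-algebraic subsets of $Y$, there is a finite set of polynomials such that, over the realization of each sign condition on them, the map is trivial compatibly with the subsets. In particular, a semi-algebraic family of sets contains finitely many topological types.

Let $Y$ be locally closed and semi-algebraic. Its one-point compactification $Y^+$ can be triangulated compatibly with any finite family of closed semi-algebraic subsets. We write $C(Y)$ for the chains of $(Y^+,\infty)$ and $\BM_*(Y)$ for their homology, the Borel--Moore homology of $Y$. The corresponding Betti numbers, their sum, and the multiplicities are $\bar b_i$, $\bar b$ and $\bmult$. For compact $Y$ these are the usual numbers, since $\Sy_k$-modules are self-dual. Besides the K\"unneth formula we need three standard facts.

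\begin{enumerate}[(B1)]
\item A closed subset $Y'\subset Y$ gives a natural long exact sequence with terms $\BM_i(Y')\to\BM_i(Y)\to\BM_i(Y\setminus Y')$. By induction, $\bar b_i$ and $\bmult_{i,\lambda}$ are subadditive when $Y$ is partitioned by the signs of finitely many continuous (invariant) semi-algebraic functions.
\item A closed half-space has $\BM_*=0$. So does the part of an open convex set lying in a closed half-space that does not contain the whole set. If all fibres of a continuous semi-algebraic map defined on $Y$ have $\BM_*=0$, then $\BM_*(Y)=0$, by Hardt's theorem and (B1).
\item If $Y$ is closed in an open set $U\subset\R^n$, then $\BM_i(Y)\cong\HH^{n-i}(U,U\setminus Y)$. This is equivariant up to the orientation character.
\end{enumerate}

A finite set $\Lambda\subset\R$ is \emph{adapted} to a continuous semi-algebraic function $u:Y\to\R$ if $u$ is topologically trivial over each component of $\R\setminus\Lambda$. In that case
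\begin{equation}\label{eq:halfopen}
\BM_*(u^{-1}(J))=0\quad\text{for every half-open interval or closed ray $J$ missing $\Lambda$.}
\end{equation}
By Hardt's theorem, the functions in a semi-algebraic family have adapted sets of bounded size.

\subsection{Representations on tensor powers}
Let $M$ be a graded vector space with a homogeneous basis $v_1,\dots,v_{a+b}$, in which exactly the first $a$ vectors have even degree. We say that $M$ has \emph{dimension $(a,b)$}. Let $\Sy_k$ act on $M^{\otimes k}$ with Koszul signs, and let $(M^{\otimes k})_w$ be spanned by the basis tensors of content $w$. This module is induced from $\prod_p\Sy_{w_p}$, with the trivial character for even letters and the sign character for odd ones. By Pieri's rule it contains $\Sp^\lambda$ exactly $K_{\lambda,w}$ times. Tensoring with the sign gives $h_{\tilde\lambda}(b,a)=h_\lambda(a,b)$. Clearly $h_\lambda(a,b)$ is non-decreasing in $a$ and $b$. The following facts are essentially in \cite{BeRe}.

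\begin{lemma}\label{lem:tableaux}
Fix $(a,b)\ne(0,0)$, and let $\lambda\vdash k$.
\begin{enumerate}[(a)]
\item $h_\lambda(a,b)>0$ if and only if $\lambda_{a+1}\le b$, and then $\rank(\lambda)\le\max(a,b)$.
\item The number of odd letters in a tableau of shape $\lambda$ takes at most $ab+1$ values.
\item $\max_\lambda h_\lambda(a,b)=\Theta(k^{\kappa(a,b)})$.
\item $K_{\lambda,w}$ is $O(k^{\kappa(a-1,b-1)})$ if $a,b\ge1$, and $O(k^{\binom{a-1}2})$ if $b=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Even letters lie in the first $a$ rows, and each row contains at most $b$ odd letters. This gives (b) and the necessity in (a). Conversely, if $\lambda_{a+1}\le b$, fill each row $i\le a$ with $i$ and the rest of column $j$ with $a+j$. If $\rank(\lambda)>a$, then $\rank(\lambda)\le\lambda_{a+1}\le b$.

The odd letters in the first $a$ rows can be chosen in at most $2^{ab}$ ways. What remains is an ordinary semistandard tableau in $a$ letters and, below row $a$, the transpose of one in $b$ letters. A semistandard tableau of given shape in $a$ letters is encoded by a Gelfand--Tsetlin pattern with $\binom a2$ entries in $[0,k]$. Fixing the content fixes its $a-1$ row sums. This proves (d) and the upper bound in (c).

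For the lower bound, choose $\lambda$ with $\lambda_{a+1}\le b$ such that the first $a$ row lengths, the first $b$ column lengths, and the successive differences within each list all have order $k$. Count the tableaux with only even letters in the first $a$ rows by Weyl's dimension formula.
\end{proof}

\subsection{Critical points of generic polynomials}
Generic polynomials are dense among those of degree at most $d$. For generic $g$, the ratio $|\nabla g(x)|/|x|^{d-1}$ is bounded away from $0$ for large $|x|$. So Morse theory applies to $g$ on all of $\R^m$, and the critical values form an adapted set. The next lemma is a case of Khovanski\u{\i}'s estimate \cite{Kh}, and we recall its proof.

\begin{lemma}\label{lem:EJ}
Let $g$ be generic, and let $u$ be a real polynomial of degree at most $\delta$ that vanishes at no complex critical point of $g$. Then
\[
\Big|\sum_{x\in\R^m,\ \nabla g(x)=0}(-1)^{\mathrm{ind}(x)}\,\mathrm{sign}\,u(x)\Big|\le\Delta-2q_\delta,
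\]
where $q_\delta=\card\{\alpha\in\{0,\dots,d-2\}^m\mid2|\alpha|+\delta<m(d-2)\}$. In particular, $|a-b|\le\Pi$ for every type $(a,b)$.
\end{lemma}

\begin{proof}
On the $\Delta$-dimensional algebra $\R[X]/(\nabla g)$ consider the quadratic form $p\mapsto\sum u(x)p(x)^2/\det\mathrm{Hess}\,g(x)$, summed over the complex critical points. It is non-degenerate, and its signature is the sum in the statement. By the Euler--Jacobi formula it vanishes whenever $2\deg p+\delta<m(d-2)$. These $p$ span a subspace of dimension $q_\delta$, because the partial derivatives of $g_d$ form a regular sequence. This bounds the signature. For the last claim take $u=1$.
\end{proof}

\subsection{The minimal complex of a polynomial}\label{subsec:minimal}
Let $f\in\R[X_1,\dots,X_m]$ be any polynomial of degree at most $d$, with an adapted set $\{c_1<\dots<c_n\}$. Put $Y_i=\{f\le c_i\}$ and $Y_0=\emptyset$, and choose $t_0<c_1<t_1<\dots<c_n<t_n$.

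By Barannikov's normal form \cite{Ba}, the filtered complex $C(Y_1)\subset\dots\subset C(Y_n)$ has a homogeneous basis with two properties. Each $C(Y_i)$ is spanned by part of the basis, and the basis splits into single cycles and disjoint pairs $v,\partial v$. A basis vector has \emph{level} $c_i$ if it first appears in $C(Y_i)$. Write $C(Y_n)=M\oplus M'$, where $M'$ is spanned by the pairs of equal level and $M$ by the remaining basis vectors.

We call $M$ the \emph{minimal complex} of $f$. Its differential strictly lowers levels. Its vectors of level $c_i$ give a basis of $\BM_*(Y_i\setminus Y_{i-1})$. By \eqref{eq:halfopen} and (B1),
\begin{equation}\label{eq:M}
\BM_*(Y_i\setminus Y_{i-1})\cong\BM_*(f^{-1}((t_{i-1},t_i])),\qquad
\HH_*(M)\cong\BM_*(f^{-1}((t_0,t_n])).
\end{equation}
If $f$ is generic and the $c_i$ are its critical values, then (B3) and Morse theory identify the basis of $M$ with the real critical points. The degree is the index, and the level is the critical value.

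\subsection{Deformation}
An arbitrary $f$ may have non-isolated critical points, and its level sets may change at infinity. We show that it is still dominated by a generic polynomial, without raising the degree bound.

\begin{proposition}\label{prop:deform}
In the setting of \S\ref{subsec:minimal} there are a generic $g$ and a closed ball $D\subset\R^m$ such that:
\begin{enumerate}[(a)]
\item the $t_i$ are regular values of $g$, and $g|_{\partial D}$ has no critical value in $[t_0,t_n]$;
\item for all $i<j$ and all $q$,
\[
\bar b_q(f^{-1}((t_i,t_j]))\le\dim\HH_{m-q}(D\cap\{g\ge t_i\},D\cap\{g\ge t_j\});
\]
\item the number of basis vectors of $M$ of degree $q$ and level $c_i$ is at most the number of critical points of $g$ of index $q$ in $D\cap g^{-1}((t_{i-1},t_i))$.
\end{enumerate}
In particular, the dimension of $M$ is at most the type of $g$.
\end{proposition}

\begin{proof}
By (B3), the left side of (b) equals $\dim\HH_{m-q}(\{f>t_i\},\{f>t_j\})$. Choose compact sets $A_i\subset\{f>t_i\}$ such that all these groups are generated by chains in $A_i$ with boundary in $A_j$. Choose $\varepsilon>0$ with $f\ge t_i+\varepsilon$ on each $A_i$, and put $A=\bigcup_iA_i$. Suppose that
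\begin{equation}\label{eq:sandwich}
A\subset D,\qquad g<f\text{ on }D,\qquad g>f-\varepsilon\text{ on }A.
\end{equation}
Then $A_i\subset D\cap\{g\ge t_i\}\subset\{f>t_i\}$ for all $i$. So the inclusions of pairs are surjective on homology, and (b) holds.

On each sphere $|x|^2=R$ the function $f$ has finitely many critical values. For large $R$ they are given by finitely many semi-algebraic functions $\beta_l(R)$, and each $\beta_l(R)/R$ has a limit in $[-\infty,\infty]$. Choose $\delta>0$ different from these limits, with $\delta(1+|x|^2)<\varepsilon$ on $A$. Put $f_\delta=f-\delta(1+|x|^2)$. Its critical values on the sphere are $\beta_l(R)-\delta(1+R)$, and they tend to $\pm\infty$. For a large ball $D$, therefore, $f_\delta$ satisfies \eqref{eq:sandwich} and the second condition in (a). These conditions are open, so a suitable generic $g$ near $f_\delta$ satisfies (a) and (b).

By (a), $-g$ has a gradient-like vector field tangent to $\partial D$ over $[t_0,t_n]$. Now (c) follows from (b), \eqref{eq:M} and the Morse inequalities.
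\end{proof}

\subsection{Families of polynomials}
Let $E\cong\R^N$ be the space of $f\in\R[X_1,\dots,X_m]$ with $\deg f\le d$ and $f(0)=0$.

\begin{lemma}\label{lem:cells}
There is a partition of $E$ by the signs of finitely many polynomials with the following property. Each part $\sigma$ carries a point $f_\sigma$ and continuous semi-algebraic functions $c_1<\dots<c_n$, with $n\geq1$, such that:
\begin{enumerate}[(a)]
\item $\{c_1(f),\dots,c_n(f)\}$ is adapted to $f$, for every $f\in\sigma$;
\item a homeomorphism of $\sigma\times\R^m$ over $\sigma$ takes each set $\{(f,x)\mid f(x)\le c_i(f)\}$ to $\sigma\times Y_i$, where $Y_i=\{f_\sigma\le c_i(f_\sigma)\}$;
\item each function $2(c_j-c_i)-(c_p-c_q)$ has constant sign on $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Hardt's theorem to $(f,x)\mapsto(f,f(x))$. Take a cylindrical decomposition of $E\times\R$ compatible with the resulting partition and with $E\times\{0\}$. Its sections give (a). Refine the cells of $E$ by Hardt's theorem to get (b), and then by sign conditions to get (c).
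\end{proof}

We fix this partition, which does not depend on $k$.

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Structural result}\label{subsec:structure}
Fix a part $\sigma$. Let $M$ be the minimal complex of $f_\sigma$, with basis $v_1,\dots,v_{a+b}$. If $v_p$ has level $c_i(f_\sigma)$, let $\gamma_p$ denote the function $c_i$ on $\sigma$.

Let $B$ be a locally closed semi-algebraic set with continuous semi-algebraic maps $z\mapsto f_z\in\sigma$ and $\tau:B\to\R$. We regard the $c_i$ and $\gamma_p$ as functions on $B$. For $w\in\R^{a+b}$ put
\[
Z=\Big\{(z,\x)\ \Big|\ \sum_{j=1}^kf_z(x_j)\le\tau(z)\Big\},\qquad B_w=\{z\in B\mid w\cdot\gamma(z)\le\tau(z)\}.
\]

\begin{proposition}\label{prop:model}
As a graded $\Sy_k$-module, $\BM_*(Z)$ is the homology of the subcomplex
\begin{equation}\label{eq:model}
\bigoplus_wC(B_w)\otimes(M^{\otimes k})_w\ \subset\ C(B)\otimes M^{\otimes k}.
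\end{equation}
Consequently, with $\deg w=\sum_pw_p\deg v_p$,
\begin{equation}\label{eq:first}
\bmult_{i,\lambda}(Z)\le\sum_wK_{\lambda,w}\,\bar b_{i-\deg w}(B_w).
\end{equation}
The same holds if $\sigma$ is replaced by a single polynomial with any adapted set.
\end{proposition}

\begin{proof}
For $I\in\{1,\dots,n\}^k$ let $B^I=\{\sum_jc_{I_j}\le\tau\}\subset B$. Consider the closed invariant subset
\[
Z'=\bigcup_I\{(z,\x)\mid z\in B^I,\ f_z(x_j)\le c_{I_j}(z)\text{ for all }j\}\subset Z .
\]
We first show that $\BM_*(Z\setminus Z')=0$. By (B2) we may fix $z$. For $t\in\R$ let $t^+$ be the least $c_i(z)\ge t$, or $+\infty$ if there is none. The fibre over $z$ is the preimage under $f_z^{\times k}$ of
\[
\Omega=\Big\{t\in\R^k\ \Big|\ \sum_jt_j\le\tau(z)<\sum_jt_j^+\Big\}.
\]
Partition $\R^k$ into relatively open boxes $\Gamma$ by the signs of all $t_j-c_i(z)$. Over each box $f_z^{\times k}$ is trivial, and $\sum t_j^+$ is the constant $\sup_\Gamma\sum t_j$. So either $\Gamma\cap\Omega$ is empty, or it is the part of $\Gamma$ in a closed half-space not containing $\Gamma$. Its preimage has $\BM_*=0$ by (B2), and (B1) gives the claim. Thus $\BM_*(Z)\cong\BM_*(Z')$.

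By Lemma \ref{lem:cells}(b), $Z'$ is equivariantly homeomorphic to $\bigcup_IB^I\times Y_{I_1}\times\dots\times Y_{I_k}$. Triangulate $B^+$ compatibly with all $B^I$. Then $(Z')^+$ is a cellular subcomplex of $B^+\wedge(Y_n^+)^{\wedge k}$. Its reduced chain complex is
\[
\sum_IC(B^I)\otimes C(Y_{I_1})\otimes\dots\otimes C(Y_{I_k})=\bigoplus_vC(B^{I(v)})\otimes v ,
\]
and $\Sy_k$ acts with Koszul signs. Here $v$ runs over the basis tensors of $(M\oplus M')^{\otimes k}$, and $I(v)$ records the levels of the factors. The complex splits according to the set of positions occupied by $M'$. If this set is non-empty the summand is contractible, since $M'$ has a contraction that preserves levels. The remaining summand is \eqref{eq:model}.

Finally, filter \eqref{eq:model} by the number $w\cdot\gamma(f_\sigma)$. Only the differentials of the $C(B_w)$ survive on the associated graded complex. This gives \eqref{eq:first}.
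\end{proof}

Define $\Phi:(\R^m)^k\to E^*$ by $\langle f,\Phi(\x)\rangle=\sum_jf(x_j)$. Its coordinates are the multisymmetric power sums of degree at most $d$. It is proper, because $|x|^2\in E$.

\begin{theorem}\label{thm:structure}
Let $T\subset E^*$ be $\mathcal Q$-closed, where $\mathcal Q$ consists of $s$ polynomials of degree at most $d'$. Then $\mult_\lambda(\Phi^{-1}(T))\le Cs^Nh_{m,d}(\lambda)$, with $C$ depending only on $m$, $d$ and $d'$.
\end{theorem}

\begin{proof}
Put $S=\Phi^{-1}(T)$. Its homology is carried by a compact subset, so intersecting $T$ with a large closed ball does not decrease any multiplicity. We may therefore assume that $T$ and $S$ are compact. Let
\[
\mathcal Z=\{(y,f,\x)\in T\times E\times(\R^m)^k\mid\langle f,\Phi(\x)-y\rangle\le0\}.
\]
The closed subset where $y=\Phi(\x)$ is $S\times E$. On its complement, the non-empty fibres of the projection to $(y,\x)$ are closed half-spaces. By (B1) and (B2), $\HH_i(S)\cong\BM_{i+N}(\mathcal Z)$ equivariantly. If $Z_\sigma$ is the part of $\mathcal Z$ where $f\in\sigma$, it follows that
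\begin{equation}\label{eq:inversion}
\mult_{i,\lambda}(S)\le\sum_\sigma\bmult_{i+N,\lambda}(Z_\sigma).
\end{equation}
Proposition \ref{prop:model} applies to $Z_\sigma$, with $B=T\times\sigma$ and $\tau(y,f)=\langle f,y\rangle$. By Proposition \ref{prop:deform},
\[
\sum_wK_{\lambda,w}=h_\lambda(a,b)\le h_{m,d}(\lambda).
\]
It remains to prove that $\bar b(B_w)=O(s^N)$ uniformly in $w$.

Apply Hardt's theorem to the projection to $(w,y)$ of
\[
\{(w,y,f)\in\R^{a+b}\times E^*\times\sigma\mid w\cdot\gamma(f)\le\langle f,y\rangle\}.
\]
This set depends neither on $T$ nor on $k$. For each $w$ we get a partition of $E^*$ into sets $A$, defined by sign conditions on $O(1)$ polynomials of degree $O(1)$, such that $\bar b(B_w)\le O(1)\sum_A\bar b(T\cap A)$.

Write $T\cap A=T'\setminus T''$. Here $T'$ is obtained by relaxing the strict inequalities defining $A$, and $T''\subset T'$ is the locus where one of them becomes an equality. Both sets are compact and are given by closed formulas in $s+O(1)$ polynomials of bounded degree in $N$ variables. The sum of the Betti numbers of such a set is $O(s^N)$ \cite[Theorem 7.38]{BPR}. Now apply (B1).
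\end{proof}

\subsection{Proof of Theorem \ref{thm:upper}}
\begin{proof}
A symmetric polynomial of degree at most $d$ is a polynomial of weighted degree at most $d$ in the power sums \cite{Da}. So $S=\Phi^{-1}(T)$ as in Theorem \ref{thm:structure}, with $d'=d$. The rank and growth bounds follow from Lemma \ref{lem:tableaux}.

For several symmetric groups use $E=\prod_iE_i$, $\Phi=\prod_i\Phi_i$, and the parts $\sigma=\prod_i\sigma_i$. The proof of Proposition \ref{prop:model} needs two positions to carry the same polynomial only when the group exchanges them. It therefore holds with $\bigotimes_iM_i^{\otimes k_i}$ in place of $M^{\otimes k}$, and $\prod_iK_{\lambda^{(i)},w^{(i)}}$ in place of $K_{\lambda,w}$. The proof of Theorem \ref{thm:structure} is unchanged, with $\dim E=\sum_iN_i$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}\label{subsec:lower}
\begin{proof}
Fix one generic $g$ of each type $(a,b)$. Let $M$ be its minimal complex, put $F(\x)=\sum_jg(x_j)$, and assume that $h=h_\lambda(a,b)>0$. The complex $W=\mathrm{Hom}_{\Sy_k}(\Sp^\lambda,M^{\otimes k})$ has dimension $h$ and is filtered by the levels $w\cdot\gamma$. Proposition \ref{prop:model}, with $B$ a point, gives
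\[
\bmult_\lambda(\{F\le\tau\})=\dim\HH_*(W_{\le\tau}).
\]
Choose $\delta>0$ smaller than every gap between distinct critical values of $g$. Then $W_{\le\tau}/W_{\le\tau-\delta}$ has zero differential. Suppose that $L$ intervals $(\tau-\delta,\tau]$ cover the levels of $W$. One of these quotients then has dimension at least $h/L$, and its long exact sequence gives a value $\tau$ with
\begin{equation}\label{eq:window}
\bmult_\lambda(\{F\le\tau\})\ge h/(2L).
\end{equation}
We can always take $L=O(k)$. Call $g$ \emph{two-valued} if its value at a real critical point depends only on the parity of the index. In that case $L=ab+1$ suffices, by Lemma \ref{lem:tableaux}(b).

Next we pass to a hypersurface. Put $\lambda^*=\lambda$ for even $m$ and $\lambda^*=\tilde\lambda$ for odd $m$. Take $\tau'$ slightly larger than $\tau$, so that the inclusion $\{F\ge\tau'\}\subset\{F>\tau\}$ is a homotopy equivalence. By (B3), the left side of \eqref{eq:window} is the multiplicity of $\Sp^{\lambda^*}$ in $\HH^*(\R^{km},\{F\ge\tau'\})$. If $V=\{F=\tau'\}$ is non-empty, the Mayer--Vietoris sequence gives
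\[
\widetilde\HH^*(V)\cong\widetilde\HH^*(\{F\ge\tau'\})\oplus\widetilde\HH^*(\{F\le\tau'\}),
\]
so $\mult_{\lambda^*}(V)\ge h/(2L)$. If $V$ is empty, then so is $\{F\ge\tau'\}$. In that case $\lambda^*=(k)$, the multiplicity in \eqref{eq:window} is $1$, and any non-empty level set of $F$ will do. For odd $m$ the polynomial $-g$ has type $(b,a)$, so $h_{m,d}(\lambda^*)=h_{m,d}(\lambda)$ in all cases. This proves the inequality.

For $m=1$ every type satisfies $a+b\le d-1$ and $|a-b|\le1$. The maximal types are therefore those of the Chebyshev polynomials $\pm T_d$, which are two-valued. The last assertions follow from Theorem \ref{thm:upper} and Lemma \ref{lem:tableaux}(a).
\end{proof}

\subsection{Proof of Theorem \ref{thm:values}}
\begin{proof}
Every type satisfies $a+b\le\Delta$, $a+b\equiv\Delta\pmod2$ and $|a-b|\le\Pi$. The upper bounds follow, using the identity
\begin{equation}\label{eq:kappa}
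4\kappa(a,b)+1=(a+b-1)^2+(a-b)^2 .
\end{equation}
The polynomial $\sum_iT_d(X_i)$ has type $(\lceil\Delta/2\rceil,\lfloor\Delta/2\rfloor)$. This gives the lower bounds. It also gives equality when $\Pi\le1$, which covers $m=1$, $d=2$, and odd $md$.

Let $d=3$ and $m=2n$. Restrict $\sum_{i=0}^mX_i^3$ to the hyperplane $\sum_iX_i=1$. At a critical point, $j\le n$ coordinates equal $-t$ and the others equal $t$, where $t=1/(m+1-2j)$. There are $2^m=\Delta$ such points. The form $\mathrm{diag}(x_i)$ is positive on the vector $(1/x_i)_i$, which spans the orthogonal complement of $\{\sum_iX_i=0\}$ for this form. So each point is non-degenerate of index $j$, and
\[
a-b=\sum_{j\le n}(-1)^j\binom{m+1}j=(-1)^n\binom{2n}n=\pm\Pi .
\]

Let $m=2$, so that $\Pi=d-1$. If $g_d$ has $d-2j$ real linear factors, Morse theory gives
\[
a-b=1-\chi(\{|x|=1,\ g_d(x)<0\})=1-d+2j.
\]
Together with $a+b\le\Delta$, this yields $(a,b)\le\big(\binom{d-1}2+j,\binom d2-j\big)$. For equality we use the classical real morsification of an ordinary multiple point. Take $j$ rotated copies of a non-circular ellipse centred at $0$, and $d-2j$ lines passing near $0$, in general position. The product of their equations has $\binom d2-j$ real nodes. These are non-degenerate saddles, and they survive a small generic perturbation.
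\end{proof}

\subsection{Proof of Theorem \ref{thm:order}}
We first show that extremal minimal complexes force cancellation.

\begin{lemma}\label{lem:extremal}
Let $m\ge2$, $d\ge3$ and $(m,d)\ne(2,3)$. Let $M$ be a minimal complex of dimension $(a,b)$ with $\kappa(a,b)=e(m,d)$. Then $a,b\ge2$, and:
\begin{enumerate}[(a)]
\item the convex hull of the levels of the even basis vectors meets that of the odd ones;
\item the differential of $M$ is non-zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $g$ and $D$ from Proposition \ref{prop:deform}. The type $(a',b')\ge(a,b)$ of $g$ also maximizes $\kappa$. If $m=2$ or $d=3$, then $a'+b'=\Delta$ by Theorem \ref{thm:values} and \eqref{eq:kappa}. Otherwise $\Delta\ge27$ and $\Pi\le\Delta/3$, so
\[
(a'+b'-1)^2\ge(\Delta-1)^2-\Delta^2/9>(\tfrac{15}{16}\Delta-1)^2 .
\]
In all cases $a'+b'>\frac{15}{16}\Delta$. Since $|a'-b'|\le\Delta/2$ and $\Delta\ge8$, we get $a',b'\ge2$. Hence $\kappa(a,b)=\kappa(a',b')$ forces $(a,b)=(a',b')$. So equality holds throughout Proposition \ref{prop:deform}(c), and all real critical points of $g$ lie in $D\cap g^{-1}((t_0,t_n))$.

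(a) Suppose that the hulls are disjoint. Then some $t$ separates the real critical values of $g$ of even index from those of odd index. We may assume that $t$ is not the value of $g$ at a complex critical point. The polynomial $u=g-t-\frac1d\sum_iX_i\partial_ig$ has degree at most $d-1$ and equals $g-t$ at critical points. Lemma \ref{lem:EJ} gives
\[
a+b\le\Delta-2q_{d-1}.
\]
Our hypotheses imply $m(d-2)>d-1$, so $q_{d-1}\ge1$. This is a contradiction if $m=2$ or $d=3$.

Otherwise, consider the $\alpha$ with $2(\alpha_1+\alpha_2)<d-3$ and $2\sum_{i>2}\alpha_i\le(m-2)(d-2)$. All of them are counted by $q_{d-1}$. The first condition has $\binom{\lfloor d/2\rfloor}2\ge(d-1)^2/16$ solutions. The second holds for at least half of all $(\alpha_3,\dots,\alpha_m)$. So $q_{d-1}\ge\Delta/32$, contradicting $a+b>\frac{15}{16}\Delta$.

(b) The pairs $(D\cap\{g\ge t_0\},D\cap\{g\ge t_n\})$ and $(\{g\ge t_0\},\{g\ge t_n\})$ are built by attaching the same Morse cells. By the five lemma, the inclusion between them is a homology isomorphism. So \eqref{eq:M} and Proposition \ref{prop:deform}(b) give
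\begin{equation}\label{eq:infinity}
\dim\HH_*(M)\le\dim\HH_*(\R^m,\{g\ge t\})\qquad(t\gg0).
\end{equation}
The right side depends only on $g_d$. Indeed, let $g'$ have the same leading form, and put $g^\theta=(1-\theta)g+\theta g'$ for $0\le\theta\le1$. The time-dependent vector field $(g-g')\nabla g^\theta/|\nabla g^\theta|^2$ is defined and bounded outside a ball. Cut it off inside a larger ball. For large $t$ its flow carries $\{g\ge t\}$ onto $\{g'\ge t\}$.

Choose $\eta\in\R^m\setminus\{0\}$ such that $\pm\eta$ are regular values of $\nabla g_d:\mathbb C^m\to\mathbb C^m$. The roots of unity of order dividing $2(d-1)$ act freely on the $2\Delta$ solutions of $\nabla g_d=\pm\eta$. Each orbit contains at most two real points. So one of the generic polynomials $g_d\pm\langle\eta,X\rangle$ has at most $\Delta/(d-1)$ real critical points. By \eqref{eq:infinity} and the Morse inequalities, $\dim\HH_*(M)\le\Delta/2<a+b$.
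\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order}]
The lower bound $k^{e-1}$ follows from Theorem \ref{thm:lower} and Lemma \ref{lem:tableaux}(c), as does the lower bound $k^e$ for $m=1$. For $d=2$ we have $e=0$, and the lower bound is trivial. For $(m,d)=(2,3)$ the polynomial $X_1X_2(1-X_1-X_2)$ is two-valued of type $(1,3)$. As $\kappa(1,3)=3=e$, the argument of \S\ref{subsec:lower} gives the lower bound $k^e$.

The upper bound $O(k^e)$ is in Theorem \ref{thm:upper}. It remains to prove the upper bound $O(k^{e-1})$ for $(m,d)$ as in Lemma \ref{lem:extremal}. Constants may now depend on $s$. By \eqref{eq:inversion} it suffices to treat one $Z_\sigma$. If $\kappa(a,b)<e$, use \eqref{eq:first} and Lemma \ref{lem:tableaux}(c). So assume that $\kappa(a,b)=e$.

\emph{Step 1: cancellation.} By Lemma \ref{lem:extremal}(b), $\partial v_p=v_q$ for some $p$ and $q$. Let $\mathbf e_l$ denote the unit vectors, and put
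\[
w'=w-\mathbf e_p+\mathbf e_q,\qquad W_w=\mathrm{Hom}_{\Sy_k}(\Sp^\lambda,(M^{\otimes k})_w).
\]
Filter \eqref{eq:model} by $\sum_{l\ne p,q}w_l\gamma_l(f_\sigma)$. On the associated graded complex, what remains of the differential of $M^{\otimes k}$ is the odd derivation $\partial'$ induced by $v_p\mapsto v_q$. It maps $W_w$ to $W_{w'}$. Its anticommutator with the odd derivation induced by $v_q\mapsto v_p$ is multiplication by $w_p+w_q$.

So $\partial'$ is exact where $w_p+w_q>0$. That part of $\bigoplus_wW_w$ splits into two-term complexes $\F\xrightarrow{\sim}\F$, of which at most $K_{\lambda,w}$ start in $W_w$. Each contributes the cone of the inclusion $C(B_w)\to C(B_{w'})$. All $\bar b(B_w)$ are $O(1)$, and therefore
\begin{equation}\label{eq:second}
\bmult_\lambda(Z_\sigma)\le O(1)\Big(h_\lambda(a-1,b-1)+\sum_{w\text{ bad}}K_{\lambda,w}\Big).
\end{equation}
Here $w$ is \emph{bad} if $\BM_*(B_w)\to\BM_*(B_{w'})$ is not an isomorphism. The first term is $O(k^{e-1})$, since $a,b\ge2$.

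\emph{Step 2: bad points on a line.} By Lemma \ref{lem:extremal}(a), one of the two hulls has at least half the length of their union. By Lemma \ref{lem:cells}(c), there are then $v_i,v_j$ of equal parity with
\[
0<\gamma_p-\gamma_q\le2(\gamma_j-\gamma_i)\quad\text{on all of }\sigma .
\]
Consider a line $w(t)=w+t(\mathbf e_j-\mathbf e_i)$, and define two functions on $B$ by
\[
\psi=\frac{\tau-w\cdot\gamma}{\gamma_j-\gamma_i},\qquad\psi'=\frac{\tau-w'\cdot\gamma}{\gamma_j-\gamma_i}.
\]
Then $B_{w(t)}=\{\psi\ge t\}$, $B_{w(t)'}=\{\psi'\ge t\}$ and $\psi\le\psi'\le\psi+2$. So we have closed inclusions
\[
\{\psi\ge t\}\subset\{\psi'\ge t\}\subset\{\psi\ge t-2\}\subset\{\psi'\ge t-2\}.
\]
As $T$ and $w$ vary, $\psi$ and $\psi'$ stay in finitely many semi-algebraic families. They therefore have a common adapted set $\Lambda$ of size $O(1)$. If $[t-2,t]$ misses $\Lambda$, then by \eqref{eq:halfopen} both composites of two consecutive inclusions induce isomorphisms on $\BM_*$. Hence all three inclusions do, and $w(t)$ is not bad. Thus each such line contains $O(1)$ bad integer points.

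\emph{Step 3: counting.} The number of odd letters is constant along these lines, and it takes $O(1)$ values by Lemma \ref{lem:tableaux}(b). Hence $O(k^{a+b-3})$ lines cover all $w$ with $K_{\lambda,w}>0$. By Lemma \ref{lem:tableaux}(d), the sum in \eqref{eq:second} is
\[
O\big(k^{a+b-3+\kappa(a-1,b-1)}\big)=O(k^{e-1}).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:one}}
\begin{proof}
Part 1 follows from Theorems \ref{thm:upper}--\ref{thm:order}, since the maximal types are $(\nu,\nu')$ and $(\nu',\nu)$.

For Part 2, each minimal complex lives in degrees $0$ and $1$ and has $a,b\le\nu$. So $\deg w$ is the number of odd letters. These fill all rows below row $\nu$, and each row has at most $\nu$ of them. Thus $K_{\lambda,w}>0$ implies
\[
\sum_{j>\nu}\lambda_j\le\deg w\le k-\sum_{j>\nu}\tilde\lambda_j .
\]
Here $N=d$ and $\dim B_w\le2d$. So \eqref{eq:first} and \eqref{eq:inversion} give $|i-\deg w|\le d$ for some such $w$. The bound on the length follows from $\rank(\lambda)\le\nu$.

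For Part 3, the zero set of $\sum_j\prod_{i=1}^\nu(X_j-i)^2$ is $\{1,\dots,\nu\}^k$. Its multiplicities are $h_\lambda(\nu,0)$, which gives both lower bounds. By Part 1, only the upper bound on multiplicities for $\nu\ge2$ remains. We use the second-derivative argument behind the half-degree principle \cite{Ti,Ri}.

A non-negative $P$ has degree at most $2\nu$. Write $P=G(p_1,\dots,p_{2\nu})$ in the power sums. By weighted degree, $G=G_0+\sum_{j>\nu}G_jy_j$, where $G_0$ and the $G_j$ involve only $y_1,\dots,y_\nu$. It suffices to treat $V=\{P=0,\ p_2\le R\}$ for large $R$. Let $V_0\subset V$ be the closed subset where $G_0$ and all the $G_j$ vanish. Theorem \ref{thm:structure}, with $\nu$ in place of $d$, gives $\mult_\lambda(V_0)=O(k^{e(1,\nu)})$, and $e(1,\nu)\le\binom\nu2$.

Let $\x\in V\setminus V_0$. Then $f(X)=\sum_j(\partial_jG)(p(\x))X^j$ is not constant. Since $\x$ minimizes $P$, every coordinate of $\x$ is a root of $f'$. If $x_i=x_j=t$ with $i\neq j$, the second derivative of $P$ along $\mathbf e_i-\mathbf e_j$ is $2f''(t)$, so $f''(t)\ge0$.

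Suppose that $f'$ has $\alpha$ real roots with $f''>0$ and $\beta$ multiple real roots. Between two consecutive roots of the first kind, $f'$ changes sign from $+$ to $-$. It does so at a simple root with $f''<0$ or at a root of multiplicity at least $3$. Hence $2\alpha+2\beta-1\le\deg f'\le2\nu-1$. So $\x$ has fewer than $2\nu$ distinct coordinates, and at most $\nu$ of them are repeated.

List the distinct coordinates in increasing order, and let $w$ record how often each occurs. There are $O(k^{\nu-1})$ possible $w$. The corresponding part of $V\setminus V_0$ is $(\Sy_k/\prod_i\Sy_{w_i})\times A_w$. The sets $A_w$ are locally closed and belong to finitely many semi-algebraic families, so $\bar b(A_w)=O(1)$. This part therefore contributes $O(K_{\lambda,w})$, with all letters even.

Reorder the letters so that those after the first $\nu$ occur once. These can be placed in a tableau in $O(1)$ ways, so $K_{\lambda,w}=O(k^{\binom{\nu-1}2})$ by Lemma \ref{lem:tableaux}(d). Filter $V\setminus V_0$ by the number of distinct coordinates and apply (B1). We obtain $\mult_\lambda(V)=O(k^{\nu-1+\binom{\nu-1}2})=O(k^{\binom\nu2})$.
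\end{proof}

\section{Conclusion and open problems}\label{sec:end}
The Specht modules that occur, and the growth of the largest multiplicity, are determined by the finite set $\cT(m,d)$. Hypersurfaces $\sum_jg(x_j)=\tau$ are extremal for both. We leave three questions open.

\subsection{The remaining closed formulas}
If $m\ge3$, $d\ge4$ and $md$ is even, Theorem \ref{thm:values} gives only asymptotically matching bounds for $r(m,d)$ and $e(m,d)$. The upper bounds are attained exactly when some generic polynomial has only real critical points and satisfies $|a-b|=\Pi$. Does such a polynomial always exist?

\subsection{Non-negative polynomials}
Our upper bounds apply to the zero sets in Theorem \ref{thm:BR}, but we have found the optimal bounds within that smaller class only for $m=1$. What are they for $m\ge2$?

\subsection{The constant}
The constant $C$ in Theorem \ref{thm:upper} comes from Hardt's theorem, and we have not estimated it. Can it be taken singly exponential in $N$?

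\end{document}
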